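\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\EE}{\boldsymbol{E}}
\newcommand{\CM}{\mathfrak{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Density asymptotics with degenerate minimizers]
{Short time asymptotics of the density for rough differential equations with degenerate or singular minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

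\begin{abstract}
We consider a hypoelliptic rough differential equation driven by fractional Brownian motion with Hurst parameter $1/4<H\le1/2$. Inahama and Naganuma expanded its density in short time when the energy minimizing control is unique, regular, and has a non-degenerate Hessian. We remove the uniqueness and the Hessian condition. If the minimizers are regular, the density is a finite-dimensional Laplace integral to all orders, and for analytic coefficients it has a full expansion in powers of $t$ and $\log t$. For bracket generating coefficients this covers an open dense set of end points. Regularity cannot be removed: along the singular line of the Martinet system the Gaussian factor is multiplied by a stretched exponential. We find its exponent for every $H$, and its constant for $H=1/2$.
\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the rough differential equation (RDE)
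\begin{equation}\label{rde}
dy_t=\sum_{i=1}^dV_i(y_t)\,dw^i_t+V_0(y_t)\,dt,\qquad y_0=a\in\R^n,
\end{equation}
where $w$ is a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(1/4,1/2]$. H\"ormander's condition at $a$ gives $y_t$ a smooth density $p_t(a,\cdot)$; see \cite{CHLT,IN}. We ask how $p_t(a,a')$ behaves as $t\searrow0$.

The answer is governed by the controls of least Cameron--Martin norm that steer $a$ to $a'$. Inahama and Naganuma \cite{IN} proved a full expansion when there is exactly one such control, it is a regular point of the end point map, and the Hessian of the energy there is non-degenerate. Their theorem extends that of Ben Arous \cite{BA} for $H=1/2$ and follows the elliptic results of \cite{BO,I1,I2}. For $H\neq1/2$, the results we know of without these assumptions are logarithmic asymptotics \cite{BOZ} and estimates near the diagonal \cite{GOT}.

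More is known for $H=1/2$. Manifolds of minimizers with non-degenerate normal Hessian are treated in \cite{TW,KS,IT}. Molchanov's method \cite{Mo}, as developed by Barilari, Boscain and Neel \cite{BBN} and by Neel and Sacchelli \cite{NS}, allows any set of minimizers without abnormal segments. It writes the heat kernel as a Laplace integral over midpoints by means of the Chapman--Kolmogorov equation, so it is not available for fBm.

Our aim is to decide which of the three assumptions on the minimizer are needed. Uniqueness and the Hessian condition are not. Assuming only that the minimizers are regular, we reduce $p_t$ to a finite-dimensional Laplace integral (Theorem~\ref{thm:red}). This yields two-sided bounds for smooth coefficients and a full expansion for analytic ones (Theorem~\ref{thm:exp}). The remaining assumption holds at all end points in the elliptic case, off the diagonal in the fat case, and on an open dense set in the bracket generating case (Theorem~\ref{thm:reg}).

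One would then like an expansion at every end point, at least for analytic bracket generating coefficients. This is false (Theorem~\ref{thm:mar}). For instance, the heat kernel of $\frac12\{(\partial_1+x_2^2\partial_3)^2+\partial_2^2\}$ satisfies, for $x\neq0$,
\[
p_t(0,(x,0,0))=\exp\Big(-\frac{x^2}{2t}-\frac{4|x|}{\sqrt{3t}}\,(1+o(1))\Big).
\]
This seems to be new even for Brownian motion. It contrasts with the free step two group on three generators, where the correction is polynomial also along abnormal geodesics \cite{LMZ}.

In place of Molchanov's splitting of time, we split the noise. We write $w$ in law as the sum of a finite-dimensional Gaussian vector and an independent process whose Cameron--Martin unit ball is tiny in the variation norm. Given the first summand, the variational problem is strongly convex and all exponential moments that we need are finite. The device is related to the Hubbard--Stratonovich transformation, and the resulting phase is a Moreau envelope of the energy. Solving for $n$ coordinates of the noise goes back to Bismut \cite{Bi}, and degenerate Gaussian Laplace integrals were studied by Ellis and Rosen \cite{ER}. From Malliavin calculus we need only a polynomial bound that follows from \cite{IN}. The proof of Theorem~\ref{thm:reg}(3) adapts ideas of Rifford and Tr\'elat \cite{RT} and Agrachev \cite{Ag}.

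Section~\ref{s:main} contains the statements and Section~\ref{s:pre} the tools we quote. Section~\ref{s:split} carries out the splitting, and Section~\ref{s:asy} deduces the asymptotics. Section~\ref{s:reg} concerns regularity of minimizers. Examples, including the Martinet system, are in Section~\ref{s:ex}, and a lemma on the Brownian bridge is in the appendix.

We write $\N=\{0,1,2,\dots\}$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Setting and main results}\label{s:main}

\subsection{Setting}
The components of $w$ are independent, with covariance $R(s,r)=\frac12(s^{2H}+r^{2H}-|s-r|^{2H})$. Let $(\CM,\|\cdot\|)$ be the Cameron--Martin space of $w$ on $[0,1]$. The vector fields $V_0,\dots,V_d$ are of class $C_b^\infty$. For $h\in\CM$ and $s\in\R$, let $F(h,s)=\phi_1$, where $\phi$ solves the Young equation
\[
d\phi_r=\sum_{i=1}^dV_i(\phi_r)\,dh^i_r+sV_0(\phi_r)\,dr,\qquad\phi_0=a.
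\]
Put $F(h)=F(h,0)$. We call $h$ \emph{regular} if $DF(h)\colon\CM\to\R^n$ is onto, and \emph{singular} otherwise. Fix $a'\in\R^n$ and set
\[
K=F^{-1}(a'),\qquad\dd=\inf_{h\in K}\|h\|,\qquad\K=\{\gamma\in K:\|\gamma\|=\dd\}.
\]
The elements of $\K$ are the \emph{minimizers}. Near a regular minimizer $\gamma$, the set $K$ is a manifold. The Hessian $Q_\gamma$ of $\frac12\|\cdot\|^2$ on $K$ at $\gamma$ is a non-negative form on $\ker DF(\gamma)$. We denote its null space by $\mathcal N_\gamma$.

\subsection{Assumptions}
The following are the assumptions of \cite{IN}.
\begin{itemize}
\item[(A1)] The fields $V_1,\dots,V_d$ and their iterated brackets with $V_0,\dots,V_d$ span $\R^n$ at $a$.
\item[(A2)] $\K$ consists of one point $\gamma$.
\item[(A3)] This point is regular.
\item[(A4)] If $f$ is a smooth curve in $K$ with $f(0)=\gamma$ and $f'(0)\ne0$, then $\|f\|^2$ has a positive second derivative at $0$.
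\end{itemize}
Under (A3), condition (A4) says that $\mathcal N_\gamma=\{0\}$. We keep (A1) and replace the other three by
\begin{itemize}
\item[(R)] $K\neq\emptyset$, and every minimizer is regular.
\end{itemize}

\subsection{Index sets}
For an integer $m\ge1$ let
\[
\Lambda_m=\Big\{\frac{2H}{m}\,j+(1-2H)k\ :\ j,k\in\N\Big\}.
\]
These are discrete additive semigroups containing $2H$ and $1$. They index powers of $t$.

\subsection{Statement of the main results}

\begin{theorem}\label{thm:red}
Assume {\rm(A1)} and {\rm(R)}. There are a subspace $E\subset\CM$ of finite dimension $N$, with orthogonal projection $P$, constants $A,c>0$, and a bounded open neighborhood $U$ of $P\K$ in $E$ with the following properties. The function
\begin{equation}\label{defS}
S(u,b,s)=\min\Big\{\frac12\|h\|^2+\frac A2\|u-Ph\|^2\ :\ h\in\CM,\ F(h,s)=b\Big\}
\end{equation}
is smooth near $\overline U\times\{(a',0)\}$. There are smooth functions $\alpha_0>0,\alpha_1,\alpha_2,\dots$ on a neighborhood of this set such that, for every $J\ge1$, as $t\searrow0$,
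\begin{multline*}
p_t(a,b)=\frac1{t^{(n+N)H}}\int_Ue^{-S(u,b,t)/t^{2H}}\Big(\sum_{j<J}\alpha_j(u,b,t)\,t^{2Hj}+O(t^{2HJ})\Big)du\\
+O\big(e^{-(\dd^2/2+c)/t^{2H}}\big).
\end{multline*}
The error terms are uniform for $u\in U$ and for $b$ in a neighborhood of $a'$.
\end{theorem}

To state the consequences, put
\[
\Gamma(t)=t^{nH}\exp\Big(\frac{\dd^2}{2t^{2H}}\Big)\,p_t(a,a'),\qquad\kappa=\sup_{\gamma\in\K}\dim\mathcal N_\gamma .
\]

\begin{theorem}\label{thm:exp}
Assume {\rm(A1)} and {\rm(R)}. Then $\kappa<\infty$, and the following hold as $t\searrow0$.
\begin{enumerate}
\item We have $c\le\Gamma(t)\le Ct^{-\kappa H}$. If $\kappa>0$, then $\Gamma(t)\to\infty$.
\item Suppose that $\kappa=0$, or more generally that $\K$ is a $\kappa$-dimensional submanifold of $\CM$ with $T_\gamma\K=\mathcal N_\gamma$ for all $\gamma\in\K$. Then
\[
\Gamma(t)\sim t^{-\kappa H}\sum_{\lambda\in\Lambda_1}c_\lambda t^\lambda,\qquad c_0>0.
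\]
\item Suppose that $V_1,\dots,V_d$ are real analytic near the trajectories of the minimizers. Then, with no further condition on $\K$, there are an integer $m\ge1$, a rational $r\in[0,\kappa]$ and polynomials $\pi_\lambda$ of degree less than $N$ such that
\[
\Gamma(t)\sim t^{-rH}\sum_{\lambda\in\Lambda_m}\pi_\lambda(|\log t|)\,t^\lambda .
\]
The polynomial $\pi_0$ is non-zero and has a positive leading coefficient.
\end{enumerate}
If $V_0=0$, the set $\Lambda_m$ may be replaced by $(2H/m)\N$ in {\rm(2)} and {\rm(3)}.
\end{theorem}

\begin{remark}
Under (A1)--(A4), part (2) gives the main theorem of \cite{IN} with a smaller index set. The powers of $t$ allowed there form the set $H\N+(1-2H)\N$, and ours form $2H\N+(1-2H)\N$. For example, the coefficient of $t^H$ vanishes, even with a drift, unless $H=k/(2k+1)$ for an integer $k$. For $H=1/2$, parts (1)--(3) overlap with \cite{BBN,IT,NS}.
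\end{remark}

\begin{theorem}\label{thm:reg}
\begin{enumerate}
\item If $V_1(a),\dots,V_d(a)$ span $\R^n$, then {\rm(R)} holds at every $a'\in F(\CM)$.
\item Suppose that the fields are fat: the matrix $(\xi\cdot[V_i,V_j](x))_{1\le i,j\le d}$ is invertible whenever $\xi\neq0$ is orthogonal to $V_1(x),\dots,V_d(x)$. Then {\rm(R)} holds at every $a'\neq a$.
\item If $V_1,\dots,V_d$ and their brackets span $\R^n$ at every point, then the set of $a'$ at which {\rm(R)} holds is open and dense.
\end{enumerate}
\end{theorem}

The last theorem shows that (R) cannot be omitted.

\begin{theorem}\label{thm:mar}
Let $n=3$, $d=2$, $V_0=0$, $V_1=\partial_1+g(x_2)\partial_3$ and $V_2=\partial_2$, where $g(y)=\sin^2y$ or $g(y)=y^2$. Let $a=0$ and $a'=(x,0,0)$ with $x\ne0$. Then {\rm(A1)}, {\rm(A2)} and {\rm(A4)} hold, $\dd=|x|$, and for small $t$
\begin{equation}\label{mar1}
\exp\big(-Ct^{-2H/(3-2H)}\big)\le\Gamma(t)\le\exp\big(-ct^{-2H/(3-2H)}\big).
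\end{equation}
If $H=1/2$, then
\begin{equation}\label{mar2}
\lim_{t\searrow0}\sqrt t\,\log\Gamma(t)=-\frac{4|x|}{\sqrt3}.
\end{equation}
\end{theorem}

For $g=\sin^2$ the fields are analytic, of class $C_b^\infty$, and bracket generating everywhere. The choice $g(y)=y^2$ is the flat Martinet system. Its coefficients are unbounded, but the solution is explicit and we show that it has a continuous density.

\begin{remark}
We do not describe $p_t$ in the presence of an arbitrary singular minimizer. For $H<1/2$ we do not identify the constant in \eqref{mar1}, and we do not claim that (A2) or (A4) holds on the dense set of Theorem~\ref{thm:reg}(3).
\end{remark}

\section{Preliminaries}\label{s:pre}

\subsection{Rough path analysis}
Choose $p\in(1/H,\lfloor1/H\rfloor+1)$ and $q\in((H+1/2)^{-1},2)$ with $1/p+1/q>1$. Let $G\Omega_p$ be the space of geometric $p$-rough paths over $\R^d$, with homogeneous norm $\|\bx\|$. Let $(C^q,\|\cdot\|_q)$ be the space of continuous paths of finite $q$-variation starting at $0$. We write $\tau\bx$ for the dilation by $\tau\in\R$, $h+\bx$ for the Young translation by $h\in C^q$, and $\bk$ for the lift of $k\in C^q$. Both operations are continuous and obey the rules suggested by the notation, and
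\begin{equation}\label{transl}
\|h+\bx\|\le C(\|h\|_q+\|\bx\|).
\end{equation}

We use the following facts from \cite[Chapters 9 and 15]{FV}. The dyadic piecewise linear approximations of $w$ converge almost surely to a rough path $\bw$. Almost surely, $w+h$ has the lift $h+\bw$ for all $h\in\CM$. The family $\e\bw$ satisfies a large deviation principle in $G\Omega_p$ at speed $\e^{-2}$. Its good rate function equals $\frac12\|k\|^2$ at $\bk$ for $k\in\CM$, and is infinite elsewhere.

Let $\Phi(\bx,s)$ be the value at time $1$ of the solution of \eqref{rde} driven by $\bx$, with $V_0$ replaced by $sV_0$. The map $\Phi$ is continuous and $\Phi(\bk,s)=F(k,s)$. By self-similarity, $y_t$ has the law of $\Phi(t^H\bw,t)$.

\begin{lemma}\label{lem:smooth}
For $\bx\in G\Omega_p$, the map $(h,\tau,s)\mapsto\Phi(h+\tau\bx,s)$ is Fr\'echet smooth on $C^q\times\R^2$. Each derivative is bounded, uniformly for $\|\bx\|\le1$ and $(h,\tau,s)$ in a bounded set.
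\end{lemma}

\begin{proof}
Let $h_1,\dots,h_l$ be unit vectors of $C^q$. Then $\Phi(h+\sum\tau_jh_j+\tau\bx,s)$ is the solution at time $1$ of an RDE driven by the Young pairing of $\bx$ with $h,h_1,\dots,h_l$ and time. The parameters $\tau_j,\tau,s$ multiply the vector fields. Regard them as additional, constant, state variables and cut the fields off outside a bounded range of these variables. An RDE with $C_b^\infty$ fields has a smooth flow, whose derivatives are bounded in terms of the $p$-variation of the driver \cite[Section 11.2]{FV}. Thus directional derivatives of all orders exist and are uniformly bounded, which implies the claim.
\end{proof}

\subsection{A bound on the density}
Under (A1), Propositions 5.1 and 5.3 of \cite{IN} say that $\Phi(\e\bw,\e^{1/H})$ is bounded in every Malliavin--Sobolev space for $0<\e<1$, and that the inverse of its Malliavin determinant is $O(\e^{-\mu})$ in every $L^r$, for some $\mu$. The integration by parts formula \cite[Section 2.1]{Nu} then gives, for each $M$, a number $\nu$ with
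\begin{equation}\label{KS}
\|p_t(a,\cdot)\|_{C^M(\R^n)}\le Ct^{-\nu},\qquad0<t<1.
\end{equation}
This is our only use of (A1).

\subsection{The Cameron--Martin space}\label{s:CM}
The space $\CM$ embeds continuously in $C^{q'}$ for every $q'>(H+1/2)^{-1}$ \cite{FV06}, and $|h_s-h_r|\le\|h\|\,|s-r|^H$. By interpolation, the embedding $\CM\subset C^q$ is compact. Hence $F$ is weakly sequentially continuous. If $K\ne\emptyset$, it follows that $\K$ is non-empty and weakly compact. Since the norm is constant on $\K$, this set is compact.

By the spectral representation of fBm (see \cite{Pi}), $\CM$ consists of the restrictions to $[0,1]$ of the functions $h$ on $\R$ with $h_0=0$ and $h'\in\dot H^{H-1/2}(\R)$. Up to a constant, $\|h\|$ is the least norm of $h'$ over all extensions. We record four consequences.
\begin{itemize}
\item[(C1)] The paths in $W^{1,2}$ starting at $0$ embed continuously in $\CM$.
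\item[(C2)] $\int_0^{1-u}|h_{s+u}-h_s|^2ds\le Cu^{2H+1}\|h\|^2$, by Plancherel's theorem.
\item[(C3)] For $\chi\in C_c^\infty(\R)$ and small $\tau$, $\|\chi((\cdot-\frac12)/\tau)\|\le C\tau^{-H}$.
\item[(C4)] For $h\in\CM$, the paths $h^\tau_s=h_{(s/(1-\tau))\wedge1}$ converge to $h$ in $\CM$ as $\tau\searrow0$.
\end{itemize}
For (C4), recall that $1_{[0,1]}$ is a multiplier of $\dot H^{\sigma}(\R)$ for $|\sigma|<1/2$, and that dilations are strongly continuous on this space.

Let $\mathfrak E$ be the span of the functions $R(s,\cdot)e_i$. It is dense in $\CM$. If $L\subset\mathfrak E$ is finite-dimensional, the orthogonal projection $\Pi_L$ depends on finitely many values of the path. It therefore extends continuously to all continuous paths, and to rough paths through their first level.

\section{Splitting of the noise}\label{s:split}

In this section we assume (R). We write $\theta=(b,s)$ and $\theta_0=(a',0)$.

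\subsection{Local solution of the constraint}
Let $\gamma_0\in\K$. Choose an $n$-dimensional subspace $L\subset\mathfrak E$ on which $DF(\gamma_0)$ is invertible. By Lemma~\ref{lem:smooth}, for $v\in L$ the derivative of $v\mapsto\Phi(h+v+\bx,s)$ differs from $DF(\gamma_0)|_L$ by $O(\|h-\gamma_0\|_q+\|v\|+\|\bx\|+|s|)$. The contraction principle gives $r_1,r_2\in(0,1)$ with the following property. If
\begin{equation}\label{dom}
\|h-\gamma_0\|_q<r_2,\qquad\|\bx\|<r_2,\qquad|\theta-\theta_0|<r_2,
\end{equation}
then $v\mapsto\Phi(h+v+\bx,s)$ is a diffeomorphism of $\{v\in L:\|v\|<r_1\}$ onto an open set containing $b$, and its derivative has a uniformly bounded inverse. Let $v(h,\bx,\theta)$ be the preimage of $b$. Let $\Delta(h,\bx,\theta)>0$ be the reciprocal of the absolute value of the Jacobian determinant at that point. By Lemma~\ref{lem:smooth}, applied to $\bx/\|\bx\|$, and the implicit function theorem,
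\begin{equation}\label{vbound}
\|\partial_\tau^mD^l_{(h,\theta)}v(h,\tau\bx,\theta)\|+\|\partial_\tau^mD^l_{(h,\theta)}\Delta(h,\tau\bx,\theta)\|\le C_{m,l}\|\bx\|^m
\end{equation}
whenever $(h,\tau\bx,\theta)$ satisfies \eqref{dom}. Derivatives in $h$ are measured in the norm of $C^q$.

We call $(\gamma_0,L,r_1,r_2)$ a chart. Fix finitely many charts whose balls $\{\|h-\gamma_0\|_q<r_2/2\}$ cover $\K$. For a rough path $\by$ put $\by^\perp=-\Pi_L\by+\by$. By \eqref{transl} we can fix $r_*>0$ such that, in every chart,
\begin{equation}\label{rstar}
\|\by\|<r_*,\ \|k\|_q<r_*\quad\Longrightarrow\quad\|\Pi_L\by\|<r_1,\ \|k+\by^\perp\|<r_2 .
\end{equation}
A small parameter $\delta$ is introduced next. In the rest of this section, constants without the subscript $\delta$ do not depend on $\delta$ or on the space $E$ chosen below.

\subsection{The two parts of the noise}
Let $\delta\in(0,1)$. Since $\CM\subset C^q$ is compact, there is a finite-dimensional $E\subset\mathfrak E$ which contains all the spaces $L$ and satisfies $\|k\|_q\le\delta\|k\|$ for $k\perp E$. Put $P=\Pi_E$ and
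\[
\|k\|_*^2=\delta^{-2}\|Pk\|^2+\|k-Pk\|^2 .
\]
Then
\begin{equation}\label{small}
\|k\|_q\le C\delta\|k\|_*,\qquad k\in\CM .
\end{equation}
With $A=(1-\delta^2)/\delta^2$, completing the square gives, for $u\in E$ and $h\in\CM$,
\begin{equation}\label{square}
(1-\delta^2)\|u\|^2+\|h-(1-\delta^2)u\|_*^2=\|h\|^2+A\|u-Ph\|^2 .
\end{equation}

The Gaussian process $\tilde w=w-(1-\delta)Pw$ has Cameron--Martin norm $\|\cdot\|_*$ and lift $\tilde\bw=-(1-\delta)Pw+\bw$. The rough path $-Pw+\bw$ is the lift of $w-Pw$, so it is independent of $Pw$. Hence, if $\xi$ is a standard Gaussian vector in $E$ independent of $w$,
\begin{equation}\label{law}
\sqrt{1-\delta^2}\,\xi+\tilde\bw\quad\text{has the law of }\bw .
\end{equation}
By the contraction principle, $\e\tilde\bw$ satisfies a large deviation principle with good rate function $\frac12\|k\|_*^2$. By \eqref{transl} and \eqref{small}, this rate is at least $c\delta^{-2}$ on $\{\|\by\|\ge1\}$. Therefore, with a smaller $c$,
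\begin{equation}\label{fern}
\EE\big[\exp(c\delta^{-2}\|\tilde\bw\|^2)\big]<\infty .
\end{equation}

\subsection{Expansion of the conditional density}
For $\gamma\in\K$ let $z_\gamma=(1-\delta^2)P\gamma$. Then $\|\gamma-z_\gamma\|_*\le\dd$. For $z\in E$ define
\[
\Sigma(z,\theta)=\inf\{\tfrac12\|k\|_*^2:\ F(z+k,s)=b\}.
\]

\begin{proposition}\label{prop:cond}
If $\delta$ is small enough, there is an open neighborhood $\mathcal O$ of $\{(z_\gamma,\theta_0):\gamma\in\K\}$ with the following properties.
\begin{enumerate}
\item On $\mathcal O$ the infimum is attained at a unique point $\hat k(z,\theta)$, at which the Hessian on the constraint manifold is coercive. The maps $\hat k$ and $\Sigma$ are smooth. If $F$ is analytic near $\K$, then $\Sigma(\cdot,\theta_0)$ is analytic near each $z_\gamma$.
\item For fixed $z,s$ and $\e\in(0,1)$, the measure
\[
\PP\big(\Phi(z+\e\tilde\bw,s)\in db,\ \|\e\tilde\bw\|<r_*\big)
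\]
has a density $q_\e$ on $\{b:(z,\theta)\in\mathcal O\}$. There are smooth functions $\beta_0>0,\beta_1,\dots$ on $\mathcal O$ such that, for every $J$ and almost every $b$,
\[
q_\e=\e^{-n}e^{-\Sigma(z,\theta)/\e^2}\Big(\sum_{j<J}\beta_j(z,\theta)\e^{2j}+O(\e^{2J})\Big),
\]
with an error bound uniform on $\mathcal O$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\gamma\in\K$ and a chart with $\|\gamma-\gamma_0\|_q<r_2/2$. We prove the assertions near $(z_\gamma,\theta_0)$, for all $\delta$ below a threshold that does not depend on $\gamma$. This suffices: $\K$ is compact, $\Sigma$ and $\hat k$ do not depend on the chart, and the $\beta_j$ can be glued by a partition of unity. Since $L\subset E$, the space $L^\perp$ is the same for the norms $\|\cdot\|$ and $\|\cdot\|_*$.

\emph{Step 1: the variational problem.}
Let $\mathcal B=\{k\in L^\perp:\|k\|_*\le\dd+1\}$. Suppose $\|z-z_\gamma\|_*\le1$ and $|\theta-\theta_0|\le\delta$. For $k\in\mathcal B$, \eqref{small} gives $\|z+k-\gamma\|_q\le C\delta$. So $v(k):=v(z+k,\boldsymbol0,\theta)$ is defined for small $\delta$. Since $v(\gamma,\boldsymbol0,\theta_0)=0$, we have $\|v(k)\|\le C\delta$. Put
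\[
W(k)=\tfrac12\|k+v(k)\|_*^2=\tfrac12\|k\|_*^2+\tfrac12\delta^{-2}\|v(k)\|^2 .
\]
By \eqref{vbound} and \eqref{small}, for $k'\in L^\perp$,
\[
D^2W(k)[k',k']\ge\|k'\|_*^2-C\delta^{-2}\|v(k)\|\,\|k'\|_q^2\ge(1-C\delta)\|k'\|_*^2 .
\]
Thus $W$ is strongly convex on $\mathcal B$ for small $\delta$.

A competitor for $\Sigma$ with $*$-norm at most $\dd+1$ has the form $k+v$, with $k\in\mathcal B$, $v\in L$ and $\|v\|\le\delta(\dd+1)<r_1$. Hence $v=v(k)$. At $(z_\gamma,\theta_0)$ the competitor $\gamma-z_\gamma$ has $*$-norm at most $\dd$, and it is optimal by \eqref{square} with $u=P\gamma$. So for $(z,\theta)$ near this point we have $\min_{\mathcal B}W<(\dd+1)^2/2$. It follows that $\Sigma=\min_{\mathcal B}W$, and that the minimum is attained at a unique interior point $k_0=k_0(z,\theta)$. The implicit function theorem, in its smooth or analytic form, applied to $DW(k_0)=0$ gives (1), with $\hat k=k_0+v(k_0)$.

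At $(z_\gamma,\theta_0)$ we have $v(k_0)=\Pi_L(\gamma-z_\gamma)=\delta^2\Pi_L\gamma$. After shrinking the neighborhood,
\begin{equation}\label{mult}
\delta^{-2}\|v(k_0)\|\le\dd+1 .
\end{equation}

\emph{Step 2: an exact formula.}
Put $\ell=\Pi_L\tilde w$, $x=\tilde w-\ell$ and $\bx=\tilde\bw^\perp$. The process $x$ is Gaussian with Cameron--Martin space $(L^\perp,\|\cdot\|_*)$, its lift is $\bx$, and it is independent of $\ell$. The vector $\ell$ has covariance $\delta^2I$ on $L$. Since $\|\bx\|\le C\|\tilde\bw\|$, \eqref{fern} also holds for $\bx$, with another $c$.

By \eqref{rstar}, the event $\|\e\tilde\bw\|<r_*$ forces $\|\e\ell\|<r_1$ and $\|\e\bx\|<r_2$. Condition on $x$ and change variables from $\e\ell$ to $b$. This gives
\[
q_\e=(2\pi\delta^2\e^2)^{-n/2}\,\EE[G(\e\bx)].
\]
Here $G(\by)=\Delta(z,\by,\theta)\exp(-\|v\|^2/(2\delta^2\e^2))$ if some $v\in L$ satisfies $\Phi(z+v+\by,s)=b$ and $\|v+\by\|<r_*$, and $G(\by)=0$ otherwise. In the first case, with $\Pi_L\by=0$, necessarily $v=v(z,\by,\theta)$.

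Now shift $x$ by $k_0/\e$. For $\|\tau\bx\|<r_2$ write
\[
v^\tau=v(z+k_0,\tau\bx,\theta),\qquad\Delta^\tau=\Delta(z+k_0,\tau\bx,\theta),\qquad v'=\partial_\tau v^\tau|_{\tau=0}.
\]
Let $\Omega_\e$ be the event $G(k_0+\e\bx)\neq0$. For small $\delta$ we have $\|k_0\|_q\le C\delta<r_*$. So on $\Omega_\e$, \eqref{rstar} gives $\|\e\bx\|<r_2$, and the solution $v$ equals $v^\e$. Conversely, if $\|\e\bx\|<r_3\le r_2$, then $\|v^\e+k_0+\e\bx\|\le C(\delta+r_3)$. Fixing $r_3$ small and taking $\delta$ small, we get
\begin{equation}\label{sandwich}
\{\|\e\bx\|<r_3\}\subset\Omega_\e\subset\{\|\e\bx\|<r_2\}.
\end{equation}
Define
\[
Y=\langle k_0,x\rangle_*+\delta^{-2}\langle v^0,v'\rangle,\qquad
\psi(\tau)=\frac{\frac12\|v^\tau\|^2-\frac12\|v^0\|^2-\tau\langle v^0,v'\rangle}{\delta^2\tau^2},
\]
where $\langle k_0,x\rangle_*$ is the Paley--Wiener integral and $\psi$ is extended smoothly to $\tau=0$. The Cameron--Martin formula gives
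\begin{equation}\label{exact}
q_\e=(2\pi\delta^2\e^2)^{-n/2}e^{-\Sigma/\e^2}\,\EE\big[\Delta^\e e^{-Y/\e-\psi(\e)};\Omega_\e\big].
\end{equation}

We claim that $Y=0$ almost surely. Replacing $x$ by $x+k$, with $k\in L^\perp$, replaces $v^\tau$ by $v(z+k_0+\tau k,\tau\bx,\theta)$. It therefore adds $DW(k_0)k=0$ to $Y$. By the zero-one law for Cameron--Martin shifts \cite[Section 2.5]{Bo}, $Y$ is almost surely constant. As $Y$ is odd in $x$, the constant is $0$.

\emph{Step 3: the expansion.}
We have
\[
\delta^2\tau^2\psi(\tau)=\langle v^0,v^\tau-v^0-\tau v'\rangle+\tfrac12\|v^\tau-v^0\|^2 .
\]
By \eqref{vbound} and \eqref{mult}, $\psi(\tau)\ge-C_0\|\bx\|^2$ whenever $\|\tau\bx\|<r_2$. The point is that $C_0$ does not depend on $\delta$. By \eqref{fern} we can now fix $\delta$ so small that $\EE[e^{2C_0\|\bx\|^2}]<\infty$.

Taylor's formula with integral remainder and \eqref{vbound} give $|\psi^{(m)}(\tau)|\le C_{m,\delta}\|\bx\|^{m+2}$. Hence $f(\tau)=\Delta^\tau e^{-\psi(\tau)}$ satisfies
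\[
|f^{(m)}(\tau)|\le C_{m,\delta}(1+\|\bx\|)^{3m}e^{C_0\|\bx\|^2},\qquad\|\tau\bx\|<r_2 .
\]
Expand $f(\e)$ on $\Omega_\e$. By \eqref{sandwich} and \eqref{fern}, $\PP(\Omega_\e^c)$ is smaller than any power of $\e$. The Cauchy--Schwarz inequality then yields
\[
\EE[f(\e);\Omega_\e]=\sum_{m<2J}\frac{\e^m}{m!}\EE[f^{(m)}(0)]+O(\e^{2J}).
\]
Changing $x$ to $-x$ changes $f(\tau)$ to $f(-\tau)$, so the odd terms vanish. Set
\[
\beta_j=(2\pi\delta^2)^{-n/2}\,\EE[f^{(2j)}(0)]/(2j)!.
\]
Clearly $\beta_0>0$. By \eqref{vbound}, each derivative of $f^{(2j)}(0)$ in $(z,\theta)$ is bounded by a polynomial in $\|\bx\|$ times $e^{C_0\|\bx\|^2}$. So $\beta_j$ is smooth, and \eqref{exact} gives (2).
\end{proof}

\section{Short time asymptotics}\label{s:asy}

Throughout this section $\e=t^H$.

\subsection{Proof of Theorem~\ref{thm:red}}
Fix $\delta$ as in Proposition~\ref{prop:cond}, so small that also $\|\bk\|<r_*$ whenever $\|k\|_*\le\dd$. By \eqref{square}, the function \eqref{defS} is
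\[
S(u,\theta)=\tfrac12(1-\delta^2)\|u\|^2+\Sigma((1-\delta^2)u,\theta).
\]
Choose a bounded open $U\supset P\K$ such that $(1-\delta^2)\overline U\times\{\theta_0\}\subset\mathcal O$. Then $S$ is smooth where claimed. Let
\[
u_\e=\frac{\e\xi}{\sqrt{1-\delta^2}},\qquad Y_\e=\Phi\big((1-\delta^2)u_\e+\e\tilde\bw,\,t\big),\qquad
\mathcal G_\e=\{u_\e\in U,\ \|\e\tilde\bw\|<r_*\}.
\]
By \eqref{law}, $Y_\e$ has the density $p_t(a,\cdot)$.

\emph{Localization in measure.} We show that there are $\eta,c>0$ such that, for small $\e$,
\begin{equation}\label{ldp}
\PP(\mathcal G_\e^c,\ |Y_\e-a'|\le\eta)\le\exp\big(-(\dd^2/2+2c)/\e^2\big).
\end{equation}
The triple $(u_\e,\e\tilde\bw,t)$ satisfies a large deviation principle. Its good rate function equals $\frac12(1-\delta^2)\|u\|^2+\frac12\|k\|_*^2$ at $(u,\bk,0)$, and is infinite elsewhere. The event in \eqref{ldp} says that the triple lies in a closed set $\mathcal C_\eta$, and these sets decrease to $\mathcal C_0$ as $\eta\searrow0$. By goodness, it is enough to check that the rate exceeds $\dd^2/2$ at every point of $\mathcal C_0$.

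Let $(u,\bk,0)\in\mathcal C_0$ have finite rate. Then $h=(1-\delta^2)u+k\in K$. By \eqref{square} the rate is $\frac12\|h\|^2+\frac A2\|u-Ph\|^2\ge\dd^2/2$. Equality would force $h\in\K$ and $u=Ph$. In that case $u\in U$ and $\|k\|_*\le\dd$, so $\|\bk\|<r_*$, contrary to the definition of $\mathcal C_0$. This proves \eqref{ldp}.

\emph{Passage to the density.} Take an integer $M$ with $Mc/n>\dd^2/2+c$. Take a smooth $\varphi$ supported in the unit ball of $\R^n$, with integral $1$ and vanishing moments of orders $1,\dots,M-1$. Put $\zeta=\exp(-c/(n\e^2))$ and $\varphi_\zeta=\zeta^{-n}\varphi(\cdot/\zeta)$. Let $b$ be close to $a'$. By \eqref{KS} and Taylor's formula,
\[
|p_t(a,b)-\EE[\varphi_\zeta(Y_\e-b)]|\le Ct^{-\nu}\zeta^M=O\big(e^{-(\dd^2/2+c)/\e^2}\big).
\]
The contribution of $\mathcal G_\e^c$ to this expectation obeys the same bound, by \eqref{ldp} and $|\varphi_\zeta|\le Ce^{c/\e^2}$. On $\mathcal G_\e$ we condition on $u_\e$ and apply Proposition~\ref{prop:cond}. With
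\[
\alpha_j(u,\theta)=\Big(\frac{1-\delta^2}{2\pi}\Big)^{N/2}\beta_j((1-\delta^2)u,\theta),
\]
the contribution of $\mathcal G_\e$ is
\[
\e^{-n-N}\int_U\int_{\R^n}\varphi_\zeta(b'-b)\,e^{-S(u,b',t)/\e^2}\Big(\sum_{j<J}\alpha_j(u,b',t)\e^{2j}+O(\e^{2J})\Big)db'\,du .
\]
Here $|b'-b|\le\zeta$. Replacing $b'$ by $b$ in $S$ and in $\alpha_j$ changes the last two factors by $e^{-S(u,b,t)/\e^2}O(\zeta/\e^2)$, and $\zeta/\e^2=O(\e^{2J})$. Since $\int\varphi_\zeta=1$ and $\int|\varphi_\zeta|\le C$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:exp}}
Write $S(u,a',t)=\dd^2/2+S_0(u)+tS_1(u,t)$ with $S_1$ smooth. By \eqref{defS}, $S_0\ge0$, and its zero set is $P\K$. Expand $\exp(-t^{1-2H}S_1(u,t))$ and $\alpha_j(u,a',t)$ in powers of $t$. We obtain smooth functions $\varphi_\lambda$, with $\varphi_0>0$, such that for every $T>0$
\begin{equation}\label{lap}
\Gamma(t)=\e^{-N}\int_Ue^{-S_0(u)/\e^2}\Big(\sum_{\lambda\in\Lambda_1,\ \lambda<T}\varphi_\lambda(u)t^\lambda+O(t^T)\Big)du .
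\end{equation}
The exponentially small error has been absorbed. This is allowed because $S_0(u)\le C\|u-P\gamma\|^2$ for $\gamma\in\K$, so that
\[
I(\e):=\e^{-N}\int_Ue^{-S_0/\e^2}du\ge c .
\]
If $V_0=0$, nothing depends on $s$, and only $\lambda\in2H\N$ occur. In all cases $cI(\e)\le\Gamma(t)\le CI(\e)$ for small $t$.

We next compute the Hessian of $S_0$ at $P\gamma$. The function $\frac12\|h\|^2+\frac A2\|u-Ph\|^2$ on $E\times K$ has at $(P\gamma,\gamma)$ the Hessian
\[
(u',k)\mapsto Q_\gamma(k)+A\|u'-Pk\|^2 .
\]
By Proposition~\ref{prop:cond}(1), this form is coercive in $k$ when $u'=0$, and the minimizer $h(u)$ in \eqref{defS} at $\theta_0$ is smooth in $u$. Hence
\[
D^2S_0(P\gamma)[u',u']=\min_{k\in\ker DF(\gamma)}\{Q_\gamma(k)+A\|u'-Pk\|^2\}.
\]
So $P$ maps $\mathcal N_\gamma$ isomorphically onto the null space of $D^2S_0(P\gamma)$. In particular $\kappa\le N$.

(1) Near each point of $P\K$, the function $S_0$ is uniformly convex in $N-\kappa$ linear coordinates. Integrating in these first gives $I(\e)\le C\e^{-\kappa}$. If $\mathcal N_\gamma\neq\{0\}$, substitute $u=P\gamma+\e u'$. Fatou's lemma gives
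\[
\liminf_{\e\searrow0}I(\e)\ge\int_E\exp\big(-\tfrac12D^2S_0(P\gamma)[u',u']\big)du'=\infty .
\]

(2) If $\kappa=0$, the zeros of $S_0$ are isolated. As $h(P\gamma)=\gamma$, the set $\K$ is then finite. In general $h(\cdot)$ is a smooth left inverse of $P$ on $\K$. So $P\K$ is a compact $\kappa$-dimensional submanifold, along which $S_0$ has a non-degenerate normal Hessian. By the classical Laplace method, each $\e^{-N}\int_Ue^{-S_0/\e^2}\varphi_\lambda\,du$ is $\e^{-\kappa}$ times an asymptotic series in $\e^2$. The first coefficient is positive for $\lambda=0$. Insert these series in \eqref{lap}.

(3) We first check that $F$ is analytic near $\gamma\in\K$. Extend $V_1,\dots,V_d$ holomorphically to a complex neighborhood of the trajectory of $\gamma$, and cut them off smoothly outside a smaller one. For complex-valued $h$ close to $\gamma$ in $q$-variation, the solution of the Young equation stays where the fields are holomorphic. Its end point is a smooth function of $h$. The derivative solves the linearized equation, so it is complex linear. Thus the end point is holomorphic in $h$. By Proposition~\ref{prop:cond}(1), $S_0$ is analytic near $P\K$. Since its zero set is compact, it does not vanish identically near any of its zeros.

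We use the following consequence of resolution of singularities; see \cite{At} and \cite[Chapter 7]{AGV}. For such an $S_0$ there is an integer $m\ge1$ such that, for every smooth $\varphi$ supported near $P\K$,
\[
\int e^{-S_0/\e^2}\varphi\,du\sim\sum_{\beta\in\N/m}\e^{2\beta}\,\pi_{\beta,\varphi}(|\log\e|),
\]
where the $\pi_{\beta,\varphi}$ are polynomials of degree less than $N$. Cutting off $\varphi_\lambda$ away from $P\K$ changes \eqref{lap} by an exponentially small amount. Since $I(\e)\ge c$, the expansion for $\varphi_0$ is not zero. Let $\beta_*$ be its smallest exponent. The corresponding polynomial has a positive leading coefficient, because the integral is positive. As $|\varphi_\lambda|\le C_\lambda\varphi_0$, no smaller exponent occurs for any $\varphi_\lambda$. Inserting these expansions in \eqref{lap} gives the claim with $r=N-2\beta_*$. Part (1) shows that $0\le r\le\kappa$. \qed

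\section{Regularity of minimizers}\label{s:reg}

In this section we prove Theorem~\ref{thm:reg}.

\subsection{Elliptic and fat coefficients}
Let $\phi$ be the trajectory of $h$, and let $J_s$ be the Jacobian of its flow. Then
\[
DF(h)k=\sum_i\int_0^1J_1J_s^{-1}V_i(\phi_s)\,dk^i_s .
\]
Suppose that $h$ is singular, and let $\xi\ne0$ be orthogonal to the range of $DF(h)$. The vector $\xi_s=(J_1J_s^{-1})^\top\xi$ is non-zero, and $\xi_s\cdot V_i(\phi_s)=0$ for all $i$ and $s$. Taking $s=0$ proves (1).

For (2), the chain rule for Young integrals gives
\[
0=d(\xi_s\cdot V_i(\phi_s))=\sum_j\xi_s\cdot[V_j,V_i](\phi_s)\,dh^j_s .
\]
The matrix on the right is invertible, and its inverse is continuous and of finite $q$-variation. Integrating against the inverse gives $h=0$, so $F(h)=a$. Fat fields are bracket generating, so $K\neq\emptyset$ by the Chow--Rashevskii theorem and (C1). This proves (2).

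\subsection{Bracket generating coefficients}
Let $e(b)=\min\{\frac12\|h\|^2:F(h)=b\}$, and let $\K_b$ be the set of minimizers for $b$. Call $h$ \emph{normal} if it lies in the range of $DF(h)^*$. For $H=1/2$, normal controls are parametrized by a Hamiltonian flow. We have no such flow, and use a Fredholm argument in Step 2 instead.

\emph{Step 1: $e$ is continuous.}
It is finite by the Chow--Rashevskii theorem and (C1), and lower semicontinuous by weak compactness. Let $\gamma\in\K_b$ and $\tau>0$. The control $\gamma^\tau$ of (C4) reaches $b$ at time $1-\tau$ and then rests. The Carnot--Carath\'eodory distance is continuous. So a point $b'$ can be reached by adding to $\gamma^\tau$ a control which vanishes on $[0,1-\tau]$ and whose $W^{1,2}$ norm tends to $0$ as $b'\to b$. Hence $\limsup_{b'\to b}e(b')\le\frac12\|\gamma^\tau\|^2$. Now let $\tau\searrow0$.

Consequently, if $b_j\to b$ and $\gamma_j\in\K_{b_j}$, a subsequence of $\gamma_j$ converges weakly to some $\gamma\in\K_b$, and the norms converge. The convergence is therefore strong. Put
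\[
\rk(b)=\min_{\gamma\in\K_b}\operatorname{rank}DF(\gamma).
\]
This function is lower semicontinuous. So the set $\{\rk=n\}$, on which (R) holds, is open.

\emph{Step 2: the end points of singular normal controls form a null set.}
Let $\Psi(h,\xi)=h-DF(h)^*\xi$ on $\CM\times\R^n$. The form $\xi\cdot D^2F(h)$ is bounded on $C^q$, hence compact on $\CM$. So $D\Psi$ is a Fredholm operator. At a zero of $\Psi$, compose $\Psi$ with the projection onto the range of $D\Psi$. By the implicit function theorem, the nearby zeros lie in a smooth finite-dimensional submanifold $\mathcal M$. Countably many such manifolds cover $\Psi^{-1}(0)$. If $(h,\xi)\in\mathcal M$ and $h$ is singular, then $(h,\xi)$ is a critical point of the map $(h,\xi)\mapsto F(h)$ on $\mathcal M$. Sard's theorem gives the claim.

\emph{Step 3: for a dense set of $b$, all minimizers are normal.}
Given $b_0$, let $b_\eta$ minimize $e(b)+|b-b_0|^2/\eta$. Then $b_\eta\to b_0$ as $\eta\searrow0$. Every $\gamma\in\K_{b_\eta}$ minimizes $\frac12\|h\|^2+|F(h)-b_0|^2/\eta$ on $\CM$. Differentiation shows that $\gamma$ is normal.

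\emph{Step 4: conclusion.}
Suppose that $\rk<n$ on a non-empty open set $O$. The subset on which $\rk$ takes its largest value $r$ is open, so we may assume $\rk=r$ on $O$. Let $b\in O$. Take $b_j\to b$ as in Step 3, and $\gamma_j\in\K_{b_j}$ with $\operatorname{rank}DF(\gamma_j)=r$. We may assume $\gamma_j\to\gamma\in\K_b$. The rank of $DF(\gamma)$ is at most $r$ by semicontinuity, and at least $\rk(b)=r$. As the ranks agree, the orthogonal projections onto the ranges of $DF(\gamma_j)^*$ converge to the projection onto the range of $DF(\gamma)^*$. So $\gamma$ is normal, and it is singular because $r<n$. Thus $O$ lies in the null set of Step 2, a contradiction. \qed

\section{Examples}\label{s:ex}

\subsection{An elliptic equation with several minimizers}
Let $n=d=2$, $V_1=(1+\sin^2x_2)\partial_1$, $V_2=\partial_2$, $a=0$ and $a'=(x,0)$. Theorems~\ref{thm:exp}(3) and~\ref{thm:reg}(1) give a full expansion for every $x$ and every $C_b^\infty$ drift. However, (A2) fails for large $|x|$.

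Indeed, the problem is invariant under $h^2\mapsto-h^2$. A unique minimizer would therefore have $h^2=0$ and squared norm $x^2$. Fix a smooth $k\not\equiv0$ with $k_0=k_1=0$, and put $\mu=\int_0^1(1+\sin^2k_s)\,d_sR(1,s)>1$. The control $(xR(1,\cdot)/\mu,k)$ lies in $K$. Its squared norm $x^2/\mu^2+\|k\|^2$ is less than $x^2$ for large $|x|$.

\subsection{The Martinet system}
We prove Theorem~\ref{thm:mar}. Both choices of $g$ satisfy $0\le g(y)\le y^2$ and $|g'(y)|\le2|y|$ on $\R$, and $g(y)\ge y^2/2$ on $[-1,1]$. Below, $\|\cdot\|_r$ is the norm of $L^r[0,1]$ for $r\in\{4/3,2,4,\infty\}$.

Condition (A1) holds because $[V_2,[V_2,V_1]]=g''\partial_3$. The control $\gamma=(xR(1,\cdot),0)$ lies in $K$. Every $h\in K$ has $h^1_1=x$, so $h-\gamma\perp\gamma$ and $\|h\|^2=x^2+\|h-\gamma\|^2$. This gives (A2), (A4) and $\dd=|x|$. The minimizer is singular, since the third component of $DF(\gamma)$ vanishes.

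\emph{Step 1: a formula for the density.}
Let $\e=t^H$. Then $y_t$ has the law of $(\e w^1_1,\e w^2_1,\e^3Z)$, where $Z=\int_0^1G\,dw^1$ and $G=\e^{-2}g(\e w^2)$. Put
\[
\rho(s)=H\big(s^{2H-1}+(1-s)^{2H-1}\big),\qquad c_H=H(1-2H)/2 .
\]
The function $\rho$ is a probability density on $[0,1]$ and $\rho\ge1/2$. Given $w^2$, the pair $(w^1_1,Z)$ is centered Gaussian. The covariance $m$ of its components, and the conditional variance $\sigma^2$ of $Z$ given also $w^1_1$, are
\begin{equation}\label{msig}
m=\int_0^1G\rho\,ds,\qquad
\sigma^2=\int_0^1(G-m)^2\rho\,ds+c_H\iint_{[0,1]^2}\frac{(G_s-G_r)^2}{|s-r|^{2-2H}}\,ds\,dr .
\end{equation}
The last term is omitted for $H=1/2$.

To verify \eqref{msig}, compute it for indicators of intervals and extend to step functions by polarization. Fix $\alpha\in(1/4,H)$. The $k$th dyadic approximation of $Z$ is the Wiener integral of a step function within $O(2^{-k\alpha})$ of the $\alpha$-H\"older function $G$. For the difference of these two functions, the quadratic form in \eqref{msig} is $O(2^{-k(2\alpha+2H-1)})$, which tends to $0$.

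Write $w^2=B+w^2_1R(1,\cdot)$, where the bridge $B$ is independent of $w^2_1$. We use the small ball estimates for fBm: $-\log\PP(\|w^2\|_r\le\eta)$ is of exact order $\eta^{-1/H}$ for $r=2$ and $r=\infty$ \cite{Br,LS}. Since $\|B\|_\infty\le2\|w^2\|_\infty$ and $\PP(\|B\|_2\le\eta)\PP(|w^2_1|\le\eta)\le\PP(\|w^2\|_2\le2\eta)$, they give, for small $\tau$,
\begin{equation}\label{ball}
\PP(\|B\|_2\le\tau^H)\le e^{-c/\tau},\qquad\PP(\|B\|_\infty\le\tau^H)\ge e^{-C/\tau}.
\end{equation}

Condition on $w^2_1=u$, so that $w^2$ becomes $X=B+uR(1,\cdot)$. We claim that all moments of $\sigma$ and $\sigma^{-1}$ are bounded, uniformly for $\e\le1$ and bounded $u$. Let $[\cdot]_\alpha$ be the H\"older seminorm. We have $[G]_\alpha\le2[X]_\alpha^2$ and $\|G\|_\infty\ge\frac12\min(\|X\|_\infty^2,1)$. Since $G_0=0$, we have $|G-m|\ge\|G\|_\infty/2$ at some point. Hence $|G-m|\ge\|G\|_\infty/4$ on an interval of length $c(\|G\|_\infty/[G]_\alpha)^{1/\alpha}$, and
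\[
c\|G\|_\infty^{2+1/\alpha}[G]_\alpha^{-1/\alpha}\le\sigma^2\le C[G]_\alpha^2 .
\]
The claim follows from Fernique's theorem, \eqref{ball} and Anderson's inequality.

The density of $y_t$ is obtained by averaging the conditional Gaussian density over $B$. By the claim and uniform integrability, this average is continuous in the end point. At $(x,0,0)$ it gives
\begin{equation}\label{form}
\Gamma(t)=(2\pi)^{-3/2}\e^{-2}M_\e,\qquad M_\e=\EE\Big[\frac1\sigma\exp\Big(-\frac{x^2m^2}{2\e^2\sigma^2}\Big)\Big],
\end{equation}
where from now on $G=\e^{-2}g(\e B)$. Set $\tau=\e^{2/(3-2H)}$, so that $\tau^{2-2H}/\e^2=1/\tau$. For \eqref{mar1} we must show that $e^{-C/\tau}\le M_\e\le e^{-c/\tau}$.

\emph{Step 2: the upper bound.}
Let $\mathfrak n$ be a seminorm with $\EE[\mathfrak n(B)]\le\mu_1$ and $\mathfrak n(k)\le\mu_2\|k\|$ on the Cameron--Martin space of $B$. That space is the subspace $\{k_1=0\}$ of the one of $w^2$. Gaussian concentration gives $\mathfrak n(B)\le\mu_1+\mu_2\tau^{-1/2}$ outside an event of probability $e^{-1/(2\tau)}$. We apply this to
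\[
\mathfrak n_1(k)=\sup_{|s-r|\le\tau}|k_s-k_r|,\qquad
\mathfrak n_2(k)^2=\iint_{|s-r|\le\tau}\frac{(k_s-k_r)^2}{|s-r|^{2-2H}}\,ds\,dr .
\]
For $\mathfrak n_1$ we may take $\mu_1=C$ and $\mu_2=\tau^H$. For $\mathfrak n_2$ we may take $\mu_1=C\tau^{2H-1/2}$, because $H>1/4$, and $\mu_2=C\tau^{2H}$, by (C2). Together with \eqref{ball}, this shows that the event $\mathcal A$ on which
\[
\mathfrak n_1(B)\le C\tau^{H-1/2},\quad\mathfrak n_2(B)^2\le C\tau^{4H-1},\quad\|B\|_2\ge\tau^H,\quad\e\|B\|_\infty\le1
\]
satisfies $\PP(\mathcal A^c)\le Ce^{-c/\tau}$. On $\mathcal A$ we have $m\ge\|B\|_2^2/4$ and
\[
\|B\|_\infty\le\tau^{-1/2}\|B\|_2+\mathfrak n_1(B)\le C\tau^{-1/2}\|B\|_2 .
\]
Also $|G_s-G_r|\le2\|B\|_\infty|B_s-B_r|$. Splitting the double integral in \eqref{msig} at $|s-r|=\tau$, we get
\[
\sigma^2\le\|B\|_\infty^2\Big(m+C\mathfrak n_2(B)^2+C\tau^{2H-1}\|B\|_2^2\Big)\le C\tau^{2H-2}m^2 .
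\]
So the exponential in \eqref{form} is at most $e^{-c/\tau}$ on $\mathcal A$. Hence
\[
M_\e\le e^{-c/\tau}\EE[\sigma^{-1}]+\EE[\sigma^{-2}]^{1/2}\PP(\mathcal A^c)^{1/2}\le Ce^{-c/\tau}.
\]

\emph{Step 3: the lower bound.}
Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $k_s=\tau^{H-1/2}\chi((s-\frac12)/\tau)$. By (C3), $\|k\|^2\le C/\tau$. For a symmetric Borel set $\mathcal D$, the Cameron--Martin formula and Jensen's inequality give
\begin{equation}\label{shift}
\PP(B\in k+\mathcal D)\ge e^{-\|k\|^2/2}\,\PP(B\in\mathcal D).
\end{equation}
So by \eqref{ball}, the event $\mathcal A'=\{\|B-k\|_\infty\le\tau^H\}$ has probability at least $e^{-C/\tau}$.

On $\mathcal A'$ we have $\e\|B\|_\infty\le2\tau$, so $B^2/2\le G\le B^2$. It follows that $m\le C\tau^{2H}$. Moreover, for small $\tau$, $G\ge\tau^{2H-1}/4$ on $I=[\frac12-\tau,\frac12+\tau]$ and $G\le\tau^{2H}$ on $I'=[\frac12+2\tau,\frac12+3\tau]$. Hence $\sigma^2\ge c\tau^{6H-2}$. For $H<1/2$ this comes from the double integral over $I\times I'$, and for $H=1/2$ from the single integral over $I$. Thus $m^2/\sigma^2\le C\tau^{2-2H}$ on $\mathcal A'$. By the Cauchy--Schwarz inequality,
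\[
M_\e\ge e^{-C/\tau}\,\EE[\sigma^{-1};\mathcal A']\ge e^{-C/\tau}\,\PP(\mathcal A')^2/\EE[\sigma]\ge e^{-C'/\tau}.
\]
This proves \eqref{mar1}.

\emph{Step 4: the constant for $H=1/2$.}
Now $\e=\sqrt t$, $\rho=1$ and $\sigma^2=\int G^2-m^2$. All moments of $\sigma^{\pm1}$ are bounded. By H\"older's inequality with an exponent close to $1$, removing the factor $\sigma^{-1}$ from $M_\e$ does not affect the limit of $\e\log M_\e$.

Outside an event of probability $O(\exp(-c\e^{-3/2}))$ we have $\e\|B\|_\infty\le\e^{1/4}$. There $G=B^2(1+o(1))$ uniformly, so
\[
\frac{m^2}{\sigma^2}=\frac{\Xi'^2}{1-\Xi'^2},\qquad\Xi'=(1+o(1))\,\Xi,\qquad\Xi=\frac{\|B\|_2^2}{\|B\|_4^2}.
\]
By Lemma~\ref{lem:bridge}, $\e\log\PP(\Xi\le u\sqrt\e)\to-8/(3u^2)$ for each $u>0$. For a lower bound on $M_\e$, restrict the expectation to one such event. For an upper bound, cut the range of $\Xi/\sqrt\e$ into finitely many short intervals and a half-line. We obtain
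\[
\lim_{\e\searrow0}\e\log M_\e=-\inf_{u>0}\Big(\frac{x^2u^2}2+\frac8{3u^2}\Big)=-\frac{4|x|}{\sqrt3}.
\]
This is \eqref{mar2}. \qed

\appendix
\section{A lemma on the Brownian bridge}

\begin{lemma}\label{lem:bridge}
Let $B$ be the standard Brownian bridge on $[0,1]$ and $\Xi=\|B\|_2^2/\|B\|_4^2$. Then $\eta^2\log\PP(\Xi\le\eta)\to-8/3$ as $\eta\searrow0$.
\end{lemma}

\begin{proof}
For $\mu\ge1$ let $\PP_\mu$ have the density $(\sinh\mu/\mu)^{1/2}\exp(-\mu^2\|B\|_2^2/2)$ with respect to $\PP$. It is a centered Gaussian law with squared Cameron--Martin norm $\|k'\|_2^2+\mu^2\|k\|_2^2$. Its covariance is the Dirichlet Green function of $\mu^2-\partial^2$, with eigenvalues $(\pi^2j^2+\mu^2)^{-1}$. Hence $\EE_\mu[B_s^2]\le1/(2\mu)$ and $\EE_\mu[\|B\|_4^4]\le3/(4\mu^2)$. Also $2\mu\|B\|_2^2$ has mean $1+O(1/\mu)$ and variance $O(1/\mu)$.

\emph{Upper bound.} The inequality $\|k\|_4^4\le3^{-1/2}\|k'\|_2\|k\|_2^3$ of Sz.-Nagy \cite{Na} and the weighted arithmetic-geometric mean inequality give, for $k_0=k_1=0$,
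\[
\|k\|_4^2\le s_\mu^2\big(\|k'\|_2^2+\mu^2\|k\|_2^2\big),\qquad s_\mu^2=\tfrac{\sqrt3}4\mu^{-3/2}.
\]
By Gaussian concentration, $\PP_\mu(\|B\|_4>\mu^{-1/2}+s_\mu r)\le e^{-r^2/2}$ for $r>0$. Fix $\vartheta\in(0,1)$ and take $\mu=16\vartheta^2/(3\eta^2)$, so that $\mu^2\eta s_\mu^2=\vartheta<1$. The tail bound then yields
\[
\EE_\mu\big[\exp(\mu^2\eta\|B\|_4^2/2)\big]\le C_\vartheta e^{C_\vartheta\mu\eta}=e^{O(1/\eta)}.
\]
Therefore
\[
\PP(\Xi\le\eta)=\Big(\frac\mu{\sinh\mu}\Big)^{1/2}\EE_\mu\big[e^{\mu^2\|B\|_2^2/2};\ \|B\|_2^2\le\eta\|B\|_4^2\big]\le e^{-\mu/2+O(1/\eta)}.
\]
Let $\vartheta\nearrow1$.

\emph{Lower bound.} Let $\mathcal D$ be the symmetric set of paths $f$ with $|2\mu\|f\|_2^2-1|\le\mu^{-1/4}$ and $\|f\|_4\le2\mu^{-1/2}$. By Chebyshev's inequality, $\PP_\mu(B\in\mathcal D)\ge1/2$ for large $\mu$. Hence $\PP(B\in\mathcal D)\ge e^{-\mu/4-o(\mu)}$. Put
\[
k_s=\frac{\sqrt3}2\Big(\frac1{\cosh(\mu(s-1/2))}-\frac1{\cosh(\mu/2)}\Big).
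\]
As $\mu\to\infty$,
\[
\|k'\|_2^2\sim\frac\mu2,\qquad\|k\|_2^2\sim\frac3{2\mu},\qquad\|k\|_4^4\sim\frac3{4\mu},\qquad\|k\|_{4/3}=O(\mu^{-3/4}).
\]
By \eqref{shift}, $\PP(B\in k+\mathcal D)\ge e^{-\mu/2-o(\mu)}$. For $f\in\mathcal D$, H\"older's inequality gives $\int kf=O(\mu^{-5/4})$. So on $\{B\in k+\mathcal D\}$ we have, uniformly, $\|B\|_2^2\sim2/\mu$ and $\|B\|_4^4\sim3/(4\mu)$. That is, $\Xi^2\sim16/(3\mu)$. Take $\mu=16\vartheta^2/(3\eta^2)$ with $\vartheta>1$, and let $\vartheta\searrow1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} A. Agrachev, \emph{Any sub-Riemannian metric has points of smoothness}, Dokl. Math. 79 (2009).

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps, Vol. II}, Birkh\"auser, 1988.

\bibitem{At} M. F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. 23 (1970).

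\bibitem{BBN} D. Barilari, U. Boscain and R. W. Neel, \emph{Small-time heat kernel asymptotics at the sub-Riemannian cut locus}, J. Differential Geom. 92 (2012).

\bibitem{BO} F. Baudoin and C. Ouyang, \emph{Small-time kernel expansion for solutions of stochastic differential equations driven by fractional Brownian motions}, Stochastic Process. Appl. 121 (2011).

\bibitem{BOZ} F. Baudoin, C. Ouyang and X. Zhang, \emph{Varadhan estimates for rough differential equations driven by fractional Brownian motions}, Stochastic Process. Appl. 125 (2015).

\bibitem{BA} G. Ben Arous, \emph{D\'eveloppement asymptotique du noyau de la chaleur hypoelliptique hors du cut-locus}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).

\bibitem{Bi} J.-M. Bismut, \emph{Large deviations and the Malliavin calculus}, Birkh\"auser, 1984.

\bibitem{Bo} V. I. Bogachev, \emph{Gaussian measures}, Amer. Math. Soc., 1998.

\bibitem{Br} J. C. Bronski, \emph{Small ball constants and tight eigenvalue asymptotics for fractional Brownian motions}, J. Theoret. Probab. 16 (2003).

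\bibitem{CHLT} T. Cass, M. Hairer, C. Litterer and S. Tindel, \emph{Smoothness of the density for solutions to Gaussian rough differential equations}, Ann. Probab. 43 (2015).

\bibitem{ER} R. S. Ellis and J. S. Rosen, \emph{Laplace's method for Gaussian integrals with an application to statistical mechanics}, Ann. Probab. 10 (1982).

\bibitem{FV06} P. Friz and N. Victoir, \emph{A variation embedding theorem and applications}, J. Funct. Anal. 239 (2006).

\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge Univ. Press, 2010.

\bibitem{GOT} X. Geng, C. Ouyang and S. Tindel, \emph{Precise local estimates for differential equations driven by fractional Brownian motion: hypoelliptic case}, arXiv:2008.01229.

\bibitem{I1} Y. Inahama, \emph{Short time kernel asymptotics for Young SDE by means of Watanabe distribution theory}, J. Math. Soc. Japan 68 (2016).

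\bibitem{I2} Y. Inahama, \emph{Short time kernel asymptotics for rough differential equation driven by fractional Brownian motion}, Electron. J. Probab. 21 (2016).

\bibitem{IN} Y. Inahama and N. Naganuma, \emph{Asymptotic expansion of the density for hypoelliptic rough differential equation}, arXiv:1902.05219.

\bibitem{IT} Y. Inahama and S. Taniguchi, \emph{Short time full asymptotic expansion of hypoelliptic heat kernel at the cut locus}, Forum Math. Sigma 5 (2017).

\bibitem{KS} S. Kusuoka and D. W. Stroock, \emph{Asymptotics of certain Wiener functionals with degenerate extrema}, Comm. Pure Appl. Math. 47 (1994).

\bibitem{LMZ} H.-Q. Li, S.-C. Mao and Y. Zhang, \emph{Heat kernel asymptotics on the free step-two Carnot group with $3$ generators}, arXiv:2312.15168.

\bibitem{LS} W. V. Li and Q.-M. Shao, \emph{Gaussian processes: inequalities, small ball probabilities and applications}, Handbook of Statistics 19, North-Holland, 2001.

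\bibitem{Mo} S. A. Molchanov, \emph{Diffusion processes and Riemannian geometry}, Russian Math. Surveys 30 (1975).

\bibitem{NS} R. W. Neel and L. Sacchelli, \emph{Uniform, localized asymptotics for sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion bridges}, arXiv:2012.12888.

\bibitem{Nu} D. Nualart, \emph{The Malliavin calculus and related topics}, 2nd ed., Springer, 2006.

\bibitem{Pi} J. Picard, \emph{Representation formulae for the fractional Brownian motion}, S\'eminaire de Probabilit\'es XLIII, Springer, 2011.

\bibitem{RT} L. Rifford and E. Tr\'elat, \emph{Morse--Sard type results in sub-Riemannian geometry}, Math. Ann. 332 (2005).

\bibitem{Na} B. Sz.-Nagy, \emph{\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) 10 (1941).

\bibitem{TW} S. Takanobu and S. Watanabe, \emph{Asymptotic expansion formulas of the Schilder type for a class of conditional Wiener functional integrations}, in Asymptotic problems in probability theory: Wiener functionals and asymptotics, Longman, 1993.

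\end{thebibliography}

\end{document}
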